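\documentclass[11pt]{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\indic}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title[Stability of the Kolmogorov-Zakharov mass cascade]{A short proof of the stationary stability of the Kolmogorov-Zakharov mass cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collot, Dietert and Germain showed that the Kolmogorov-Zakharov spectrum $\omega^{-7/6}$ of the isotropic kinetic wave equation persists under small stationary forcing, with an inverse cascade of mass and a direct cascade of energy. Their argument combines weighted trilinear estimates with a spectral condition that is checked numerically. We give a short proof without numerics. The collision operator is written as an average against a finite measure, which makes the nonlinear estimate immediate. The spectral condition follows from a maximum principle, after separating the collisions in which the perturbed wave has the lowest frequency.
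\end{abstract}

\maketitle

\section{The kinetic wave equation and its mass cascade}

\subsection{The equation and the Kolmogorov-Zakharov spectrum}

Isotropic wave turbulence for the cubic Schr\"odinger equation is modelled by $\partial_t f=\cC(f)$, where
\begin{equation}\label{eq:C}
\cC(f)(\omega_1)=\iint_{\omega_2,\omega_3,\omega_4>0}W\,[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2]\dd\omega_3\dd\omega_4 ,
\end{equation}
with $f_i=f(\omega_i)$, $\omega_1+\omega_2=\omega_3+\omega_4$ and $W=\min_i\sqrt{\omega_i/\omega_1}$. The power law
\[
\ff(\omega)=\omega^{-7/6}
\]
is a steady state. It carries mass towards $\omega=0$ at a constant rate $j_M^*>0$, given by \eqref{eq:jstar} below. The multiple of $\ff$ which carries mass at rate $j>0$ is $\ff_j=(j/j_M^*)^{1/3}\ff$.

\subsection{Main result}

Forcings and perturbations are measured by
\[
\|f\|_{\alpha,\beta}=\sup_{0<\omega\le1}\omega^\alpha|f(\omega)|+\sup_{\omega>1}\omega^\beta|f(\omega)| .
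\]
The fluxes $J_M$, $J_E$ and the distributions in (ii) below are those of \cite{CDG}; they are recalled in Definition~\ref{df:flux}. We prove the main theorem of that paper.

\begin{thm}[Collot, Dietert and Germain]\label{thm:main}
Let $0<\delta\le 1/12$. There is $\epsilon_0>0$ such that, whenever $0<\epsilon\le\epsilon_0$, $j_M^\infty>0$ and
\[
\|\phi\|_{3/2-\delta,3/2+\delta}\le\epsilon j_M^\infty ,
\]
the equation $-\cC(f)(\omega)=\phi(\omega)$, for all $\omega>0$, has a positive solution $f=\ff_{j_M^\infty}+g$ with
\begin{equation}\label{eq:g}
\|g\|_{7/6,7/6+\delta}\lesssim\epsilon\,(j_M^\infty)^{1/3}.
\end{equation}
Set $j_M^0=j_M^\infty+\int_0^\infty\omega^{1/2}\phi\dd\omega$. This solution has the following properties.
\begin{enumerate}[(i)]
\item \emph{Stability estimates.}
\[
f(\omega)=\begin{cases}
\ff_{j_M^0}(\omega)\,(1+O(\epsilon\omega^{\delta}))&\text{if }\omega\le1,\\
\ff_{j_M^\infty}(\omega)\,(1+O(\epsilon\omega^{-\delta}))&\text{if }\omega>1.
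\end{cases}
\]
\item \emph{Mass and energy cascades.} The fluxes are
\begin{equation}\label{eq:fluxes}
J_M(f)(\omega)=-j_M^0+\int_0^\omega r^{1/2}\phi(r)\dd r,\qquad J_E(f)(\omega)=\int_0^\omega r^{3/2}\phi(r)\dd r,
\end{equation}
and
\begin{align}
-\omega^{1/2}\cC(f)&=\omega^{1/2}\phi+j_M^\infty\delta_\infty-j_M^0\delta_0,\label{eq:mass}\\
-\omega^{3/2}\cC(f)&=\omega^{3/2}\phi-E(\phi)\,\delta_\infty,\label{eq:energy}
\end{align}
the last identity whenever $E(\phi)=\lim_{R\to\infty}\int_0^R\omega^{3/2}\phi\dd\omega$ exists.
\end{enumerate}
The implicit constants depend only on $\delta$.
\end{thm}

\begin{rem}[Normalization]
The arXiv version of \cite{CDG} takes $\delta<1/12$ and has $\epsilon j_M^\infty$ on the right of \eqref{eq:g}. Our bound implies that one, uniformly for $j_M^\infty\ge1$, and with a constant depending on $j_M^\infty$ otherwise. The cube root is the correct scaling: by (i), $\omega^{7/6}g$ tends to $(j_M^0/j_M^*)^{1/3}-(j_M^\infty/j_M^*)^{1/3}$ as $\omega\to0$.
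\end{rem}

\begin{rem}[Uniqueness]
The proof also shows that $f/\ff_{j_M^\infty}$ is the only solution that tends to $1$ at infinity and is close to $1$ in the space $X$ of Section~\ref{sec:notations}.
\end{rem}

\subsection{Idea of the proof}

In polar coordinates, $\omega^{3/2}\cC(\ff u)$ is a signed average of products of three dilates of $u$ against one finite measure. Locality, the identity $\cC(\ff)=0$, the flux laws and the nonlinear estimate can all be read off this formula.

It remains to invert the linearized operator, which amounts to showing that its Mellin symbol has no zero in a strip, apart from a simple one at the origin. Every term of \eqref{eq:C} is a product of three factors, and the perturbation may sit on any of them. We separate the terms in which it sits on the lowest of the four frequencies. The other terms have a nonnegative kernel and obey a maximum principle. At the origin they outweigh the separated terms by at least two to one, and this margin is enough for the whole strip.

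The only outside results used are the inverse function theorem and Wiener's lemma.

\subsection{Mathematical literature}

The study of Kolmogorov-Zakharov spectra through a Mellin symbol goes back to Balk and Zakharov \cite{BZ}. For the spectrum $\ff$, Escobedo, Mischler and Vel\'azquez \cite{EMV} computed the linearized kernel and located the zeros of the symbol numerically. The proof of Theorem~\ref{thm:main} in \cite{CDG} takes this information as input. It then compares two Paley-Wiener resolvents, extracts a leading term with a cut-off, and closes a fixed point argument by a family of weighted trilinear estimates.

More recently, Costa, Krstulovic and Nazarenko \cite{CKN} expressed the symbol by hypergeometric functions and obtained its winding number from computed curves. Wang \cite{W} treated the time-dependent problem near $\ff$, including convergence to steady states. That work builds on the trilinear estimates of \cite{CDG} and on the fundamental solution of \cite{EMV}, and so on a numerically computed zero. We know of no earlier proof of the spectral condition that avoids numerics. Ours covers the strip that the theorem needs, which is narrower than those explored numerically.

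Several ingredients below are borrowed. The polar formula is a version of Zakharov's change of variables \cite{Z}. The ordering of three frequencies in Section~\ref{sec:split} is the symmetrization behind the monotonicity formula of Escobedo and Vel\'azquez \cite{EV}; see also Lu \cite{Lu}. The sign of the flux of $\ff$ is known \cite{S,EV}. Inversion by a theorem of Wiener type is as in \cite{CDG}, and $X$ is, up to the factor $\ff$, the space used in \cite{W}. Multiplying a symbol by a linear factor to turn monotonicity into positivity is the classical device of Enestr\"om and Kakeya.

\section{Notations}\label{sec:notations}

Functions are Borel and defined at every point of $(0,\infty)$. We fix $0<\delta\le1/12$. Let $X$ be the Banach space of real functions $u$ having limits $u(0)$ and $u(\infty)$ and finite norm
\[
\|u\|=\sup|u|+\sup_{\omega>0}\omega^{-\delta}|u(\omega)-u(0)|+\sup_{\omega>0}\omega^{\delta}|u(\omega)-u(\infty)| .
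\]
Let $Y=\{u\in X:u(0)=u(\infty)=0\}$. The norm of $\omega^{3/2}\phi$ in $Y$ is equivalent to $\|\phi\|_{3/2-\delta,3/2+\delta}$.

For a measure $\nu$ on $(0,\infty)$, write
\[
\nu\star u(\omega)=\int u(\omega r)\dd\nu(r),\qquad \widehat\nu(s)=\int r^s\dd\nu(r),\qquad \sigma=\Re s .
\]
Let $\mathcal A$ be the set of measures $\nu=c\,\delta_1+h(r)\dd r$ with $\int\max(r,1/r)^\delta\dd|\nu|<\infty$. It is a commutative Banach algebra under multiplicative convolution, and it acts boundedly on $X$ by $\star$. We use the following weighted form of Wiener's lemma, usually stated in the variable $\log r$; see \cite{GRS} or \cite[Chapter~4]{GLS}.

\begin{thm}[Wiener, Gelfand]\label{thm:wiener}
If $\nu=c\,\delta_1+h(r)\dd r\in\mathcal A$ has $c\ne0$ and $\widehat\nu(s)\neq0$ for all $|\sigma|\le\delta$, then $\nu$ is invertible in $\mathcal A$.
\end{thm}

Finally, $e_1=e_2=-1$ and $e_3=e_4=1$.

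\section{Polar coordinates, locality and fluxes}

\subsection{A finite measure}

On the cone $\Gamma$ of all $(\omega_1,\omega_2,\omega_3)\in(0,\infty)^3$ with $\omega_4=\omega_1+\omega_2-\omega_3>0$, consider
\[
\dd\Pi=\min_{1\le i\le4}\sqrt{\omega_i}\;\ff(\omega_1)\ff(\omega_2)\ff(\omega_3)\dd\omega_1\dd\omega_2\dd\omega_3 .
\]
This measure is invariant under dilations, because $\frac12-\frac72+3=0$. Write $\omega_i=zp_i$ with $z=\max(\omega_1,\omega_2,\omega_3)$, and let $x<y<1$ be the numbers $p_1,p_2,p_3$ in increasing order. Then
\[
\dd\Pi=\frac{\dd z}{z}\dd\pi(p),\qquad \dd\pi=\min_{1\le i\le4}\sqrt{p_i}\;\ff(x)\ff(y)\dd x\dd y\quad\text{for each of the six orderings.}
\]
Let $Q=\max_ip_i/\min_ip_i$. Since $\max_i p_i\le2$ and $\min_ip_i\le x$,
\begin{equation}\label{eq:moment}
\int Q^\gamma\dd\pi\le12\iint_{0<x<y<1}x^{-2/3-\gamma}y^{-7/6}\dd x\dd y<\infty\qquad\text{for }0\le\gamma<\tfrac16 .
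\end{equation}

\begin{lem}\label{lem:polar}
If $u$ is bounded, then $\cC(\ff u)(\omega)$ converges absolutely for every $\omega>0$, and
\begin{equation}\label{eq:T}
\omega^{3/2}\cC(\ff u)(\omega)=\cT(u)(\omega):=\sum_{i=1}^4e_i\int\prod_{k=1}^3u\Big(\omega\frac{p_k}{p_i}\Big)\dd\pi .
\end{equation}
In particular $\cC(\ff)=0$. Moreover, $\cT$ is a continuous cubic polynomial from $X$ to $Y$.
\end{lem}

\begin{proof}
The factor $\sqrt{\omega_1}\,W$ is symmetric in the four frequencies. In each of the four monomials of \eqref{eq:C}, relabel the frequencies so that the absent one is $\omega_4$. The frequency $\omega$ at which $\cC$ is evaluated can then be given the labels $1,2$ in the two loss terms and $3,4$ in the two gain terms. Thus
\[
\sqrt\omega\,\cC(\ff u)(\omega)=\sum_ie_i\int_{\{\omega_i=\omega\}}u(\omega_1)u(\omega_2)u(\omega_3)\,\frac{\dd\Pi}{\dd\omega_i}.
\]
On $\{\omega_i=\omega\}$ we have $z=\omega/p_i$ and $\dd\Pi/\!\dd\omega_i=\dd\pi/\omega$. This gives \eqref{eq:T}, and absolute convergence follows from \eqref{eq:moment}.

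Now let $u_1,u_2,u_3\in X$ and $r_1,r_2,r_3\in[1/Q,Q]$. Replacing the factors by their limits one at a time shows that
\[
\|u_1(r_1\cdot)\,u_2(r_2\cdot)\,u_3(r_3\cdot)\|\le Q^\delta\|u_1\|\|u_2\|\|u_3\| .
\]
By \eqref{eq:moment}, the trilinear form behind $\cT$ is therefore bounded from $X^3$ to $X$. It takes values in $Y$ because $\sum_ie_i=0$.
\end{proof}

\subsection{Fluxes of mass and energy}

\begin{df}[{\cite[Section~4]{CDG}}]\label{df:flux}
For $f=\ff u$ with $u$ bounded, set
\begin{align*}
J_M(f)(\omega)&=\int_\Gamma\big[\indic_{\omega_2<\omega<\omega_3}+\indic_{\omega_1<\omega<\omega_4}-\indic_{\omega_3<\omega<\omega_2}-\indic_{\omega_4<\omega<\omega_1}\big]\prod_{k=1}^3u(\omega_k)\dd\Pi,\\
J_E(f)(\omega)&=\omega J_M(f)(\omega)-\int_0^\omega J_M(f)(r)\dd r .
\end{align*}
For $\varphi\in C^\infty([0,\infty))$ with $\varphi'$ compactly supported, set
\[
\langle\omega^{1/2}\cC(f),\varphi\rangle=\int_0^\infty J_M(f)\varphi'\dd\omega,\qquad
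\langle\omega^{3/2}\cC(f),\varphi\rangle=\int_0^\infty J_E(f)\varphi'\dd\omega,
\]
as well as $\langle\delta_0,\varphi\rangle=\varphi(0)$ and $\langle\delta_\infty,\varphi\rangle=\varphi(\infty)$.
\end{df}

Each of the four regions in $J_M$ has $\Pi$-measure at most $\int\log Q\dd\pi<\infty$, so the fluxes are well defined. Put
\begin{equation}\label{eq:jstar}
j_M^*=-\int\sum_ie_i\log p_i\dd\pi .
\end{equation}
Its positivity is checked in Section~\ref{sec:split}.

\begin{lem}\label{lem:flux}
Let $f=\ff u$ with $u\in X$. Then $J_M(f)$ tends to $-j_M^*u(0)^3$ at $0$ and to $-j_M^*u(\infty)^3$ at $\infty$. For all $\omega,\omega'>0$,
\[
J_M(f)(\omega')-J_M(f)(\omega)=-\int_\omega^{\omega'}r^{1/2}\cC(f)(r)\dd r .
\]
\end{lem}

\begin{proof}
The bracket in $J_M$ equals $\sum_ie_i\indic_{\omega_i>\omega}$ almost everywhere. Since $\sum_ie_i=0$, polar coordinates give
\[
J_M(f)(\omega)=\sum_ie_i\int\!\int_{\omega/p_i}^{\omega}\prod_{k=1}^3u(zp_k)\,\frac{\dd z}z\dd\pi ,
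\]
with an oriented inner integral. The limits follow by dominated convergence, as $|\log p_i|\le\log Q$. Now subtract the formulas for $\omega'$ and $\omega$. The contributions of the upper endpoints cancel in the sum over $i$. Those of the lower endpoints give $-\int_\omega^{\omega'}\cT(u)(r)\dd r/r$.
\end{proof}

\section{Proof of the main result}

The derivative of $\cT$ at $u=1$ is $v\mapsto\mu\star v$, where $\mu$ is the measure
\begin{equation}\label{eq:mu}
\int v\dd\mu=\sum_{i=1}^4\sum_{k=1}^3e_i\int v(p_k/p_i)\dd\pi .
\end{equation}
The terms $i=k$ contribute $-a\,\delta_1$, with $a=\int\dd\pi>0$. The other terms are absolutely continuous, since $p_k/p_i$ is then a nonconstant rational function of $(x,y)$ for each ordering. By \eqref{eq:moment}, $\mu\in\mathcal A$. Its symbol is
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\widehat\mu(s)=\int(p_1^s+p_2^s+p_3^s)\sum_ie_ip_i^{-s}\dd\pi,\qquad|\sigma|<\tfrac16,
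\end{equation}
and $\Lambda(0)=0$. The next proposition is proved in Section~\ref{sec:linear}.

\begin{prop}\label{prop:symbol}
The holomorphic function $V(s)=(\frac13-s)\Lambda(s)/s$ has positive real part for $|\sigma|\le1/12$.
\end{prop}

\begin{lem}\label{lem:inverse}
The map $v\mapsto\mu\star v$ is an isomorphism from $\{v\in X:v(\infty)=0\}$ onto $Y$.
\end{lem}

\begin{proof}
Let $\theta=\mu((r,\infty))\dd r/r$ and $\nu=\frac13\theta-\mu$. Since $\mu$ has total mass zero, $\mu((r,\infty))=-\mu((0,r])$. Fubini's theorem then shows that $\theta\in\mathcal A$ and
\[
\widehat\theta(s)=\int\frac{r^s-1}{s}\dd\mu(r)=\frac{\Lambda(s)}s .
\]
So $\widehat\nu=V$, and $\nu$ has the atom $a\,\delta_1$. By Proposition~\ref{prop:symbol} and Theorem~\ref{thm:wiener}, $\nu$ has an inverse in $\mathcal A$, which is real because $\nu$ is.

For $v\in X$ with $v(\infty)=0$, put $Iv(\omega)=-\int_\omega^\infty v(r)\dd r/r$. Fubini's theorem gives $I(\mu\star v)=\mu\star Iv=\theta\star v$. Hence
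\[
(\tfrac13I-1)(\mu\star v)=\mu\star(\tfrac13I-1)v=\nu\star v .
\]
As $I$ is bounded from $Y$ to $\{v\in X:v(\infty)=0\}$, the map $\psi\mapsto\nu^{-1}\star(\frac13I-1)\psi$ is a bounded two-sided inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial map $u\mapsto(u(\infty),\cT(u))$ from $X$ to $\R\times Y$ sends $1$ to $(1,0)$. Its derivative there is an isomorphism, by Lemma~\ref{lem:inverse} and $\mu\star1=0$. If $\epsilon_0$ is small, the inverse function theorem provides a unique $u$ near $1$ such that
\[
u(\infty)=1,\qquad\cT(u)=-\frac{j_M^*}{j_M^\infty}\,\omega^{3/2}\phi ,
\]
and $\|u-1\|\lesssim\epsilon$. In particular $u\ge1/2$. By \eqref{eq:T}, the positive function $f=\ff_{j_M^\infty}u$ solves $-\cC(f)=\phi$ at every point, and \eqref{eq:g} holds.

By Lemma~\ref{lem:flux}, $J_M(f)$ is a primitive of $\omega^{1/2}\phi$, with limits $-j_M^\infty u(0)^3$ at $0$ and $-j_M^\infty$ at $\infty$. Therefore $j_M^\infty u(0)^3=j_M^0$. Together with $\|u-1\|\lesssim\epsilon$, this proves (i) and the first formula in \eqref{eq:fluxes}. The second follows from
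\[
J_E(f)(\omega)=\int_0^\omega\big(J_M(f)(\omega)-J_M(f)(t)\big)\dd t=\int_0^\omega\!\!\int_t^\omega r^{1/2}\phi(r)\dd r\dd t .
\]
Finally, insert \eqref{eq:fluxes} in Definition~\ref{df:flux} and integrate by parts to obtain \eqref{eq:mass} and \eqref{eq:energy}.
\end{proof}

\section{The linearized problem around \texorpdfstring{$\omega^{-7/6}$}{the spectrum}}\label{sec:linear}

We now prove Proposition~\ref{prop:symbol}.

\subsection{Splitting the symbol}\label{sec:split}

Define $\mu_1$ by restricting each term $(i,k)$ of \eqref{eq:mu} to the set where $p_k$ is the smallest of $p_1,\dots,p_4$. Let $\mu_0=\mu-\mu_1$. Write $\Lambda=\Lambda_0+\Lambda_1$ and $V=V_0+V_1$ accordingly.

We sum \eqref{eq:Lambda} over the orderings. Each of the cases $p_3=x$, $p_3=y$, $p_3=1$ occurs twice. In the first two, $p_4=1\pm(y-x)$ and the smallest frequency is $x$. In the third, the smallest is $p_4=w:=x+y-1$, which must be positive. Set
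\[
A_s=(1+y-x)^{-s}+(1-y+x)^{-s}-2,\qquad B_s=1+w^{-s}-x^{-s}-y^{-s}.
\]
Then, with integrals over $0<x<y<1$,
\begin{align}
\Lambda_1(s)&=2\iint\ff(x)\ff(y)\,x^s\sqrt x\,A_s\dd x\dd y,\label{eq:L1}\\
\Lambda_0(s)&=2\iint\ff(x)\ff(y)\big[(y^s+1)\sqrt x\,A_s+\indic_{w>0}\,(x^s+y^s+1)\sqrt w\,B_s\big]\dd x\dd y.\label{eq:L0}
\end{align}
Both $A_s$ and $B_s$ vanish at $s=0$. Their derivatives there are $-\log(1-(y-x)^2)$ and $\log(xy/w)$. These are positive, the second because $xy-w=(1-x)(1-y)$. Hence $\Lambda_0'(0)\ge2\Lambda_1'(0)>0$, that is,
\begin{equation}\label{eq:two}
V_0(0)\ge2V_1(0)>0 .
\end{equation}
In particular $j_M^*=\Lambda'(0)/3>0$.

Both parts of the symbol involve the function
\begin{equation}\label{eq:H}
H(r)=2\int_1^\infty\ff(t)\ff(r-1+t)\dd t+2\int_1^{(r+1)/2}\ff(t)\ff(r+1-t)\dd t,\qquad r\ge1 .
\end{equation}

\begin{lem}\label{lem:H}
The function $H$ is nonincreasing, and $0<H\le39\,\ff$.
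\end{lem}

\begin{proof}
Since $\int_1^\infty\ff=6$, we have $H(r)\le12\,\ff(r)+12\,\ff(r/2)\le39\,\ff(r)$. The second term of \eqref{eq:H} equals $\int_1^r\ff(t)\ff(r+1-t)\dd t$, so
\[
H'(r)=2\int_1^\infty\ff(t)\ff'(r-1+t)\dd t+\ff(r)+\int_1^r\ff(t)\ff'(r+1-t)\dd t .
\]
Recall that $\ff'<0$. Use $\ff(t)\ge\ff(r-1+t)$ in the first integral and $\ff(t)\ge\ff(r)$ in the second. This gives $H'(r)\le-\ff(r)^2+\ff(r)+\ff(r)(\ff(r)-1)=0$.
\end{proof}

\subsection{Perturbing the lowest frequency}

Let $N(s)=\int_1^\infty H(r)r^{-s-2}\dd r$.

\begin{lem}\label{lem:V1}
We have $V_1(0)=\frac34N(0)$, and
\[
|V_1(s)|\le N(0)\quad\text{if }0\le\sigma\le\tfrac1{12},\qquad
|V_1(s)|\le\tfrac43N(0)\quad\text{if }-\tfrac1{12}\le\sigma\le0 .
\]
\end{lem}

\begin{proof}
Taylor's formula gives $A_s=s(s+1)\int_0^\infty(y-x-|\omega-1|)_+\,\omega^{-s-2}\dd\omega$. Insert this in \eqref{eq:L1} and integrate first in $x$. With $\ell=y-|\omega-1|$, we get
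\[
\Lambda_1(s)=\frac{s(s+1)}{(s+\frac13)(s+\frac43)}\cdot2\iint_{|\omega-1|<y<1}\ff(y)\,\ell^{s+4/3}\omega^{-s-2}\dd y\dd\omega .
\]
Substitute $r=\omega/\ell$ and $t=y/\ell$. The part $\omega<1$ becomes $\{r>1,\ t>1\}$, with $1/\ell=r-1+t$. The part $\omega>1$ becomes $\{1<t<(r+1)/2\}$, with $1/\ell=r+1-t$. In both cases $\dd y\dd\omega=\ell^3\dd t\dd r$, so the integrand becomes $\ff(t)\ff(1/\ell)r^{-s-2}$. Therefore
\[
V_1(s)=\rho(s)N(s),\qquad\rho(s)=\frac{(\frac13-s)(1+s)}{(\frac13+s)(\frac43+s)} .
\]
The same computation for real $s$ justifies the exchanges of integrals. Note that $\rho(0)=\frac34$.

If $\sigma\ge0$, then $|\rho(s)|\le1$ and $|N(s)|\le N(0)$.

Let now $s=\sigma+i\xi$ with $-\frac1{12}\le\sigma\le0$. Since $H$ is nonincreasing,
\[
(1+\sigma)|N(s)|\le(1+\sigma)N(\sigma)=\int_0^1H\big(\tau^{-1/(1+\sigma)}\big)\dd\tau\le\int_0^1H(1/\tau)\dd\tau=N(0).
\]
Expanding the moduli, we find
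\[
|\rho(s)|^2=\frac{\xi^4+c_1\xi^2+c_0}{\xi^4+d_1\xi^2+d_0}
\]
with positive coefficients satisfying $c_0/d_0=\rho(\sigma)^2$ and $d_1-c_1=\frac79+2\sigma>0$. So $|\rho(s)|\le\max(1,\rho(\sigma))$, and
\[
\frac{|V_1(s)|}{N(0)}\le\max\Big(\frac1{1+\sigma},\ \frac{\frac13-\sigma}{(\frac13+\sigma)(\frac43+\sigma)}\Big).
\]
Both entries are largest at $\sigma=-\frac1{12}$, where they equal $\frac{12}{11}$ and $\frac43$.
\end{proof}

\subsection{A maximum principle for the other collisions}

\begin{lem}\label{lem:kernel}
Away from $r=1$, the measure $\mu_0$ has density $\ff(r)\kappa(r)$ with $\kappa\ge0$. Moreover, $\kappa=O(r^{7/3})$ at $0$, $\kappa=O(r^{-7/6})$ at $\infty$, and $r^{1/6}\kappa(r)$ is nonincreasing on $(1,\infty)$.
\end{lem}

\begin{proof}
Linearize \eqref{eq:C} around $\ff$ at $\omega_1=1$, and let $r$ be the perturbed frequency. If $r$ is $\omega_3$ or $\omega_4$, the two remaining frequencies are $t$ and $t+|r-1|$ with $t>0$. If $r=\omega_2$, they are $t$ and $r+1-t$ with $t<(r+1)/2$. Each case occurs twice, and $W=\sqrt{\min(1,r,t)}$. So the density of $\mu$ is $\ff(r)$ times
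\begin{align*}
&2\int_0^\infty W\Big[\ff(t)\ff(t+|r-1|)+\operatorname{sgn}(r-1)\big(\ff(t)-\ff(t+|r-1|)\big)\Big]\dd t\\
&\qquad+2\int_0^{(r+1)/2}W\Big[\ff(t)\ff(r+1-t)-\ff(t)-\ff(r+1-t)\Big]\dd t .
\end{align*}
To obtain $\kappa$, we discard the collisions with $r<\min(1,t)$.

\medskip\noindent\underline{The case $r<1$.} Only $t<r$ remains. With $\tau=r-t$,
\[
\kappa(r)=2\int_0^r\sqrt t\,\Big[\ff(t)\big(\ff(1-\tau)+\ff(1+\tau)-2\big)+\ff(1-\tau)-\ff(1+\tau)\Big]\dd t .
\]
This is nonnegative because $\ff$ is convex and decreasing. It is $O(r^{7/3})$ as $r\to0$, since the bracket is $O(\ff(t)r^2+r)$.

\medskip\noindent\underline{The case $r>1$.} Nothing is discarded. On $t>1$, the terms linear in $\ff$ integrate to $2\int_1^r\ff-2\int_1^r\ff=0$, and the quadratic terms give $H(r)$. Adding the part $t<1$, we get $\kappa=P+H$, where
\[
P(r)=2\,\ff(r)\int_0^1\sqrt t\,\big(\ff(t)-1\big)\Big[\ff\Big(1-\frac{1-t}r\Big)+\ff\Big(1+\frac{1-t}r\Big)\Big]\dd t .
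\]
By convexity, the bracket decreases to $2$ as $r$ increases to $\infty$. Hence $P/\ff$ decreases to $4(3-\frac23)=\frac{28}3$. It follows that $P\ge\frac{28}3\ff$, that $rP'\le-\frac76P$, and that $P=O(\ff)$ at infinity. Lemma~\ref{lem:H} now gives $\kappa=O(\ff)$ at infinity and
\[
r\kappa'+\tfrac16\kappa\le-P+\tfrac16H\le\big(-\tfrac{28}3+\tfrac{39}6\big)\ff<0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:V0}
For $|\sigma|\le1/12$, we have $\Re V_0(s)\ge\min(1+\sigma,1-3\sigma)\,V_0(0)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:kernel}, $\Lambda_0=\widehat\mu_0$ is holomorphic for $-\frac{13}6<\sigma<\frac43$. Also $\Lambda_0(0)=0$, by \eqref{eq:L0}. As in Lemma~\ref{lem:inverse}, $V_0$ is then the Mellin transform of $\frac13\mu_0((r,\infty))\dd r/r-\mu_0$ on this strip. That is, for a real constant $a_0$,
\[
V_0(s)=a_0-\int_0^\infty r^s\,b(r)\,\frac{\dd r}r,\qquad b(r)=r^{-1/6}\kappa(r)-\tfrac13\mu_0((r,\infty)).
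\]
We claim that $b\ge0$. For $r<1$ this holds because $\mu_0((r,\infty))=-\mu_0((0,r])\le0$. For $r>1$, the monotonicity of $r^{1/6}\kappa$ gives
\[
\mu_0((r,\infty))\le r^{1/6}\kappa(r)\int_r^\infty t^{-4/3}\dd t=3r^{-1/6}\kappa(r).
\]
Consequently $\Re V_0(s)\ge V_0(\sigma)$, and $V_0$ is concave on $[-1,\frac13]$. It remains to see that $V_0$ vanishes at both ends of this interval.

At $\frac13$ this is due to the factor $\frac13-s$. At $-1$ it is the conservation of energy, $A_{-1}=B_{-1}=0$, provided that \eqref{eq:L0} is valid there. Locally uniformly in $\sigma<\frac16$, we have $|A_s|\lesssim y^2x^{-1/6}$, as one sees by treating $y\le\frac12$ and $y>\frac12$ separately. If $w>0$, then $w<x$, so $\sqrt w\,|B_s|\lesssim x^{1/3}$; moreover $y>\frac12$, and $y$ lies in the interval $(1-x,1)$ of length $x$. These bounds show that the integral in \eqref{eq:L0} is holomorphic for $-\frac76<\sigma<\frac16$. The identity \eqref{eq:L0} therefore extends to $s=-1$.
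\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:symbol}]
By \eqref{eq:two} and Lemma~\ref{lem:V1}, $V_0(0)\ge\frac32N(0)>0$. We apply Lemmas~\ref{lem:V1} and~\ref{lem:V0} to the inequality $\Re V\ge\Re V_0-|V_1|$. For $0\le\sigma\le\frac1{12}$ we obtain
\[
\Re V(s)\ge\Big(\frac34\cdot\frac32-1\Big)N(0)=\frac{N(0)}8 ,
\]
and for $-\frac1{12}\le\sigma\le0$,
\[
\Re V(s)\ge\Big(\frac{11}{12}\cdot\frac32-\frac43\Big)N(0)=\frac{N(0)}{24}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ}
A.~M. Balk and V.~E. Zakharov.
Stability of weak-turbulence Kolmogorov spectra.
In \emph{Nonlinear waves and weak turbulence}, Amer. Math. Soc. Transl. Ser.~2, vol.~182, 31--82, 1998.

\bibitem{CDG}
C.~Collot, H.~Dietert, and P.~Germain.
Stability and cascades for the Kolmogorov-Zakharov spectrum of wave turbulence.
\emph{Arch. Ration. Mech. Anal.}, 248(1):7, 2024. arXiv:2208.00947.

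\bibitem{CKN}
G.~Costa, G.~Krstulovic, and S.~Nazarenko.
Stability of inverse cascade in NLS wave turbulence.
arXiv:2610.19935, 2026.

\bibitem{EMV}
M.~Escobedo, S.~Mischler, and J.~J.~L. Vel\'azquez.
On the fundamental solution of a linearized Uehling-Uhlenbeck equation.
\emph{Arch. Ration. Mech. Anal.}, 186:309--349, 2007.

\bibitem{EV}
M.~Escobedo and J.~J.~L. Vel\'azquez.
On the theory of weak turbulence for the nonlinear Schr\"odinger equation.
\emph{Mem. Amer. Math. Soc.}, 238(1124), 2015. arXiv:1305.5746.

\bibitem{GRS}
I.~Gelfand, D.~Raikov, and G.~Shilov.
\emph{Commutative normed rings}.
Chelsea, New York, 1964.

\bibitem{GLS}
G.~Gripenberg, S.-O. Londen, and O.~Staffans.
\emph{Volterra integral and functional equations}.
Cambridge University Press, 1990.

\bibitem{Lu}
X.~Lu.
The Boltzmann equation for Bose-Einstein particles: velocity concentration and convergence to equilibrium.
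\emph{J. Stat. Phys.}, 119:1027--1067, 2005.

\bibitem{S}
H.~Spohn.
Kinetics of the Bose-Einstein condensation.
\emph{Phys. D}, 239:627--634, 2010.

\bibitem{W}
J.~Wang.
Global stability of the Kolmogorov--Zakharov spectrum for the wave kinetic equation.
arXiv:2610.34359, 2026.

\bibitem{Z}
V.~E. Zakharov.
Collapse of Langmuir waves.
\emph{Sov. Phys. JETP}, 35(5):908--914, 1972.

\end{thebibliography}

\end{document}
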